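\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{mainT}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Mob}{\mbox{\rm M\"ob}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Homogeneous $2$-shifts and the Casimir operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hazra proved that the irreducible homogeneous bi-lateral $2$-shifts form three
families, the first of which had been found by Kor\'anyi. We give a short proof
of this theorem, in which the associated representation is never decomposed.
A few commutator identities force its Casimir operator to be a scalar, and one
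formula for the blocks then produces all three families. The proof also shows
that there is no irreducible homogeneous bi-lateral $d$-shift with $d\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Mob$ for the group of maps $\phi(z)=e^{i\theta}\frac{z-a}{1-\bar a z}$,
where $\theta$ is real and $a$ lies in the open unit disc $\mathbb D$. Hilbert
spaces are taken to be complex and separable.

\begin{defn}
We call a bounded operator $T$ \emph{homogeneous} when its spectrum lies in
$\overline{\mathbb D}$ and all the operators $\phi(T)$, $\phi\in\Mob$, are
unitarily equivalent to $T$.
\end{defn}

Bagchi and Misra \cite{BM} attached a projective representation of $\Mob$ to
each irreducible homogeneous operator, and used it to list the homogeneous
scalar shifts. Prasad and Vemuri \cite{PV} recovered that list by working with
the Lie algebra. For blocks of size two, Kor\'anyi \cite{K} obtained a family
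$\mathcal C$ of irreducible bi-lateral examples, from a construction related to
one in \cite{BMsurvey}. Hazra \cite{H} added two families $\mathcal P$ and
$\mathcal P_0$, and proved that the three together contain each irreducible
homogeneous bi-lateral $2$-shift exactly once up to unitary equivalence. His
proof splits the representation into two, three or four irreducible summands
and computes with matrix coefficients in each of the resulting cases. It
depends on the list of irreducible representations, on the scalar
classification and on Kor\'anyi's results.

The proof given here needs none of these. We show that the operators in question
are exactly the shifts with blocks
\begin{equation}\label{eq:model}
\frac{1}{\sqrt{(n+\tau)^2-pq}}
\begin{pmatrix} n+\tau & p\\ q & n+\tau\end{pmatrix},\qquad n\in\mathbb Z,
\end{equation}
where the real parameters satisfy
\begin{equation}\label{eq:range}
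-\tfrac12<\tau\leq\tfrac12,\qquad |q|<p,\qquad pq<\tau^2 .
\end{equation}
The families $\mathcal C$, $\mathcal P$, $\mathcal P_0$ correspond to $q>0$,
$q<0$, $q=0$. The main point, proved in Section~\ref{sec:rep}, is that $T$
commutes with the Casimir operator on one central block. If the raising operator
of the representation is non-zero on that block, then this commutation spreads
to all the blocks and gives \eqref{eq:model} (Section~\ref{sec:nonzero}). If it
is zero, then $T$ is a scalar shift (Section~\ref{sec:zero}). Hazra's theorem is
stated and deduced in the Conclusion.

Several ingredients have earlier sources. The relations \eqref{eq:hom} appear in
\cite{PV}. The operators $X$ and $N$ of Section~\ref{sec:rep} are analogues of
the two matrices by which Kor\'anyi and Misra \cite{KM} describe a homogeneous
vector bundle on the disc. The algebraic device behind them, passing to the
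commutant of a pair with $[F,T]=I$, is familiar from the theory of modules over
vector fields \cite{BIN}. The use of the blocks of $T^*T$ and $TT^*$ to prove
irreducibility and inequivalence comes from \cite{K,H}.

\section{Preliminaries}

\begin{defn}
Let $d\geq1$ be an integer. A bounded operator $T$ on $H$ is a
\emph{bi-lateral $d$-shift} if there is an orthogonal decomposition
$H=\bigoplus_{n\in\mathbb Z}H(n)$ with $TH(n)\subseteq H(n+1)$ for every $n$,
and with $\dim H(n)=d$ for all but finitely many $n$.
\end{defn}

We use the word \emph{block} both for $H(n)$ and for the restriction
$T_n:H(n)\to H(n+1)$ of $T$. Translating the index $n$, or multiplying each
$T_n$ by a scalar of modulus one, does not change the unitary equivalence class
of $T$. We write $\mathcal D$ for the algebraic sum of the spaces $H(n)$, and we
often write $c$ for $cI$.

Besides the basic properties of smooth vectors of a unitary representation, we
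use two general results. The first is \cite[Theorem 2.2]{BM}, combined with
Bargmann's theorem that projective unitary representations of $\Mob$ lift to its
universal cover $G$ (see \cite{B} and \cite[Chapter VII]{V}).

\begin{thm}\label{thm:assoc}
For every irreducible homogeneous operator $T$ on $H$ there is a strongly
continuous unitary representation $\pi$ of $G$ on $H$ with
$\pi(g)^*T\pi(g)=g(T)$ for all $g\in G$. Here $g$ acts on $\mathbb D$ through
its image in $\Mob$.
\end{thm}

The second is a special case of Nelson's analytic vector theorem \cite{N}.

\begin{thm}\label{thm:nelson}
Let $Z$ be a skew-symmetric operator mapping its dense domain into itself.
Suppose that for each $v$ in the domain there is a $c$ with
$\|Z^kv\|\leq c^k\,k!$ for all $k\geq1$. Then the closure of $Z$ is
skew-adjoint.
\end{thm}

We now recall the three families. Let $B$, $T(a,b)$, $B(s)$ and $S[\lambda]$ be
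the scalar bi-lateral shifts whose $n$th weights are, respectively,
\[
1,\qquad \sqrt{\frac{n+a}{n+b}},\qquad
\frac{n+\frac{1+\lambda}2+s}{n+\frac{1+\lambda}2-s},\qquad
\frac1{2n+1+\lambda}.
\]
With $\alpha$ running over $(0,\infty)$ in each case,
\begin{align*}
\mathcal C&=\left\{\begin{pmatrix}T(a,b)&\alpha(T(a,b)-T(b,a))\\0&T(b,a)
 \end{pmatrix}: 0<a<b<1\right\},\\
\mathcal P&=\left\{\begin{pmatrix}B(s)&\alpha(B(s)-B)\\0&B\end{pmatrix}:
 -1<\lambda\leq1,\ s\in i(0,\infty)\right\},\\
\mathcal P_0&=\left\{\begin{pmatrix}B&\alpha S[\lambda]\\0&B\end{pmatrix}:
 -1<\lambda<1\right\}.
\end{align*}
The weights of $S[\lambda]$ are also written as $1/(2n-1+\lambda)$ in \cite{H},
which only translates the index.

\section{The representation associated with an irreducible homogeneous shift}
\label{sec:rep}

In this section $T$ is an irreducible homogeneous bi-lateral $d$-shift, and
$\pi$ is given by Theorem~\ref{thm:assoc}. The map $g\mapsto g(T)$ is smooth in
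norm and $\pi(g)T=g^{-1}(T)\pi(g)$, so $T$ preserves the smooth vectors of
$\pi$. The same holds for $T^*$.

The one-parameter subgroups of $G$ are the flows of the vector fields
$f(z)\partial_z$ with $f(z)=c+i\theta z-\bar cz^2$, $c\in\mathbb C$,
$\theta\in\mathbb R$. Let $-A_f$ be the derivative of $\pi$ along such a
subgroup, a skew-symmetric operator on the smooth vectors. Extend
$f\mapsto A_f$ complex linearly to all polynomials of degree at most two. Then
$[A_f,A_h]=A_{fh'-hf'}$, and differentiating $\pi(g)^*T\pi(g)=g(T)$ gives
$[A_f,T]=f(T)$. Put $F=A_1$, $L=A_z$ and $E=A_{z^2}$. On smooth vectors we have
$L^*=L$, $E^*=F$ and
\begin{gather}
[L,E]=E,\qquad [L,F]=-F,\qquad [F,E]=2L,\label{eq:sl2}\\
[F,T]=I,\qquad [L,T]=T,\qquad [E,T]=T^2.\label{eq:hom}
\end{gather}

\begin{lem}\label{lem:weights}
Every $H(n)$ is finite dimensional and consists of smooth vectors. After a
translation of the index, there is a $\tau\in(-\frac12,\frac12]$ such that
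\[
L=t_n-\tfrac12\ \text{ on } H(n),\qquad\text{where } t_n:=n+\tau .
\]
Moreover $EH(n)\subseteq H(n+1)$ and $FH(n+1)\subseteq H(n)$, and $E$ is
injective on $H(0)$ if $\tau=\frac12$.
\end{lem}

\begin{proof}
Let $R_\theta$ be the restriction of $\pi$ to the one-parameter subgroup
covering the rotations $z\mapsto e^{i\theta}z$, and let $V_\theta$ act as
$e^{-in\theta}$ on $H(n)$. Then
$R_\theta^*TR_\theta=e^{i\theta}T=V_\theta^*TV_\theta$. The unitary
$R_\theta V_\theta^*$ therefore commutes with $T$, and so it is a scalar. Hence
$R_\theta=e^{-ic\theta}V_\theta$ for some real $c$, and we translate the index
to make $\tau:=c+\frac12$ lie in $(-\frac12,\frac12]$. The projection onto
$H(n)$ is a weighted average of the $R_\theta$, so the smooth vectors in $H(n)$
are dense in $H(n)$. They are the smooth vectors on which $L=t_n-\frac12$. By
\eqref{eq:sl2}, $E$ sends them into $H(n+1)$ and $F$ sends them into $H(n-1)$.

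For a smooth $v\in H(n)$, the relations $[F,E]=2L$ and $[F,T]=I$ give
\[
\|Ev\|^2-\|Fv\|^2=(2t_n-1)\|v\|^2,\qquad
\langle Tv,Ev\rangle-\langle TFv,v\rangle=\|v\|^2 .
\]
By the second equation, $Ev=Fv=0$ forces $v=0$. By the first, $E$ is then
injective on these vectors if $t_n\geq\frac12$, and $F$ is injective on them if
$t_n\leq\frac12$. So a power of $E$ or of $F$ embeds the smooth vectors of
$H(n)$ into a block of dimension $d$. Being finite dimensional and dense, they
fill $H(n)$.
\end{proof}

From now on all the operators act on $\mathcal D$, and their adjoints are
computed block by block. The Casimir operator
\[
C=(L+\tfrac12)^2-FE=(L-\tfrac12)^2-EF
\]
is Hermitian on each block and commutes with $L$, $E$ and $F$. We have
\begin{equation}\label{eq:cas}
FE=t_n^2-C\ \text{ on }H(n),\qquad EF=t_n^2-C\ \text{ on }H(n+1).
\end{equation}
Define
\[
X=TF-L+\tfrac12,\qquad N=[T,C].
\]
Then $X$ maps $H(n)$ to itself, and $N$ maps $H(n)$ to $H(n+1)$. The following
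identities are formal consequences of \eqref{eq:sl2} and \eqref{eq:hom}; they
are checked in the Appendix:
\begin{gather}
NF=FN,\qquad NE=(E-2T)N,\qquad [N,T]=0,\label{eq:N}\\
XF=FX,\qquad XN=N(X-1),\qquad C=X^2-NF.\label{eq:X}
\end{gather}

\begin{prop}\label{prop:key}
The operator $N$ vanishes on $H(0)$, and $N^*$ vanishes on $H(1)$.
\end{prop}

\begin{proof}
By \eqref{eq:X}, both $N$ and $NF$ carry generalized eigenvectors of $X$ for
the eigenvalue $\mu$ to generalized eigenvectors for $\mu-1$, or to zero.
Decompose $H(n)$ into the generalized eigenspaces of $X$, ordered by the real
part of the eigenvalue. In this decomposition $C=X^2-NF$ is triangular, with
the same diagonal entries as $X^2$. Thus, if $\mu$ is an eigenvalue of $X$ on
$H(n)$, then $\mu^2$ is an eigenvalue of $C$ on $H(n)$. In particular $\mu$ is
real or purely imaginary.

By \eqref{eq:cas}, $C=\tau^2-E^*E$ on $H(0)$ and $C=\tau^2-EE^*$ on $H(1)$. So
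the eigenvalues of $C$ on these two blocks are at most $\frac14$. On $H(0)$ they
are less than $\frac14$, since $E$ is injective there when $\tau=\frac12$. Hence
the eigenvalues of $X$ have real part less than $\frac12$ on $H(0)$, and at
least $-\frac12$ on $H(1)$. If $\mu$ is an eigenvalue on $H(0)$, then $\mu-1$
cannot be one on $H(1)$. Therefore $N:H(0)\to H(1)$ is zero, and so is its
adjoint.
\end{proof}

The next two sections treat the cases $EH(0)\neq0$ and $EH(0)=0$.

\section{The raising operator is non-zero on the central block}
\label{sec:nonzero}

We first study the operators that will arise in this case.

\subsection{The operators $W(\tau,p,q)$}
For parameters satisfying \eqref{eq:range}, put
\[
t_n=n+\tau,\qquad \rho_n=\sqrt{t_n^2-pq}>0,\qquad
Y=\begin{pmatrix}0&p\\q&0\end{pmatrix}.
\]
Let $W(\tau,p,q)$ be the shift on $\ell^2(\mathbb Z,\mathbb C^2)$ with the
blocks \eqref{eq:model}, that is, $W_n=(t_n+Y)/\rho_n$. These have determinant
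one, and $\|W_n\|\to1$ as $|n|\to\infty$. So $W=W(\tau,p,q)$ is bounded and
invertible. Also $\|W^k\|=O((1+\varepsilon)^k)$ for every $\varepsilon>0$, so
the spectrum of $W$ lies in $\overline{\mathbb D}$.

\begin{prop}\label{prop:hom}
The operator $W=W(\tau,p,q)$ is homogeneous.
\end{prop}

\begin{proof}
Define $E:H(n)\to H(n+1)$ and $F:H(n+1)\to H(n)$ to be $\rho_n$ times the
identity of $\mathbb C^2$. On $H(n)$ we have $[F,W]=(t_n+Y)-(t_{n-1}+Y)=I$.
Since $\rho_n^2=(t_n+Y)(t_n-Y)$, we also have
\[
[E,W]=\frac{\rho_{n+1}^2(t_n+Y)-\rho_n^2(t_{n+1}+Y)}{\rho_n\rho_{n+1}}
=\frac{(t_{n+1}+Y)(t_n+Y)}{\rho_n\rho_{n+1}}=W^2 .
\]
As $\rho_n=O(1+|n|)$, Theorem~\ref{thm:nelson} applies to $E-F$ on
$\mathcal D$. Let $Z$ be its skew-adjoint closure. The identity
\[
\langle WZu,v\rangle+\langle Wu,Zv\rangle=\langle(I-W^2)u,v\rangle
\]
holds for $u,v\in\mathcal D$, and hence for $u,v$ in the domain of $Z$. It says
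that $\Phi(r)=e^{-rZ}We^{rZ}$ satisfies $\Phi'=I-\Phi^2$ weakly on that domain.
Since $\|\Phi(r)\|$ is constant, $\Phi$ is Lipschitz in norm, and the equation
holds in norm. If $\phi_r(z)=\frac{z+\tanh r}{1+z\tanh r}$, then $\phi_r(W)$
solves the same equation with the same initial value $W$. By uniqueness,
$\phi_r(W)=e^{-rZ}We^{rZ}$ for all real $r$. Like any shift, $W$ is also
unitarily equivalent to $e^{i\theta}W$. The rotations and the maps $\phi_r$
generate $\Mob$, and the proposition follows.
\end{proof}

\begin{thm}\label{thm:ineq}
The operators $W(\tau,p,q)$ are irreducible, and distinct triples
$(\tau,p,q)$ satisfying \eqref{eq:range} give unitarily inequivalent operators.
\end{thm}

\begin{proof}
The matrix $W_n^*W_n$ has determinant $1$ and trace $2+(p+q)^2/\rho_n^2$. So
$D=W^*W+(W^*W)^{-1}-2$ is the scalar $(p+q)^2/\rho_n^2$ on $H(n)$. For
$k\in\mathbb Z$ it follows that
\[
W^{-k}DW^k=\frac{(p+q)^2}{(t_n+k)^2-pq}\quad\text{on }H(n).
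\]
Let $U$ be a unitary with $UW=W'U$, where $W'=W(\tau',p',q')$. It intertwines
the operators just displayed with their counterparts for $W'$. If its component
from $H(n)$ to $H(m)$ is non-zero, then
\[
\frac{(n+\tau+k)^2-pq}{(p+q)^2}=\frac{(m+\tau'+k)^2-p'q'}{(p'+q')^2}
\qquad\text{for all }k\in\mathbb Z .
\]
Comparing coefficients of powers of $k$ gives $p+q=p'+q'$, $n+\tau=m+\tau'$ and
$pq=p'q'$. By \eqref{eq:range}, $(\tau,p,q)=(\tau',p',q')$ and $m=n$. This
proves inequivalence.

It also shows that a unitary $U$ commuting with $W$ has the form
$\bigoplus U_n$, with $U_{n+1}W_n=W_nU_n$. Then $U_1$ commutes with
\begin{align*}
\rho_1^2\,W_1^*W_1&=\begin{pmatrix}t_1^2+q^2&t_1(p+q)\\t_1(p+q)&t_1^2+p^2
\end{pmatrix}\quad\text{and}\\
\rho_0^2\,W_0W_0^*&=\begin{pmatrix}t_0^2+p^2&t_0(p+q)\\t_0(p+q)&t_0^2+q^2
\end{pmatrix}.
\end{align*}
Adding these, and noting that $t_0+t_1>0$, we see that $U_1$ commutes with
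$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. It therefore also
commutes with
$\left(\begin{smallmatrix}q^2&0\\0&p^2\end{smallmatrix}\right)$, where
$q^2\neq p^2$, so it is a scalar. The $W_n$ being invertible, $U$ is a scalar.
Thus $W$ is irreducible.
\end{proof}

\subsection{Classification}

\begin{lem}\label{lem:matrix}
Let $Y$ be an irreducible operator on a Hilbert space $V$ with
$2\leq\dim V<\infty$, and suppose that $Y^2$ is a real scalar $\omega$. Then
$\dim V=2$, and in some orthonormal basis
$Y=\left(\begin{smallmatrix}0&p\\q&0\end{smallmatrix}\right)$ with $p,q$ real,
$|q|<p$ and $pq=\omega$.
\end{lem}

\begin{proof}
Put $p=\|Y\|>0$ and $q=\omega/p$. Choose unit vectors $u,v$ with $Yv=pu$ and
$Y^*u=pv$. From $Y^2=Y^{*2}=\omega$ we get $Yu=qv$ and $Y^*v=qu$. So the span of
$u$ and $v$ reduces $Y$, and must be $V$. Now $Y^*Yu=q^2u$ and $Y^*Yv=p^2v$. If
$q^2=p^2$, then $Y/p$ would be unitary, and hence reducible. So $|q|<p$, and
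$u\perp v$.
\end{proof}

\begin{thm}\label{thm:class}
Let $T$ be as in Section~\ref{sec:rep}, with $d\geq2$ and $EH(0)\neq0$. Then
$T$ is unitarily equivalent to some $W(\tau,p,q)$. In particular, $d=2$.
\end{thm}

\begin{proof}
Since $C=\tau^2-E^*E$ on $H(0)$, it has an eigenvalue $\omega<\tau^2$ there. Let
$K(n)$ be the kernel of $C-\omega$ in $H(n)$. As $t_n^2\geq\tau^2$, the numbers
$\rho_n=\sqrt{t_n^2-\omega}$ are positive. By \eqref{eq:cas},
\begin{equation}\label{eq:unitary}
\rho_n^{-1}E:K(n)\to K(n+1)\ \text{ is unitary, with inverse }\rho_n^{-1}F .
\end{equation}
The relations \eqref{eq:N} show that $\ker N$ is invariant under $E$ and $F$.
So is $\ker N^*$, because their adjoints give $N^*E=EN^*$ and
$N^*F=(F+2T^*)N^*$. By Proposition~\ref{prop:key}, $\ker N$ contains $K(0)$ and
$\ker N^*$ contains $K(1)$. By \eqref{eq:unitary}, both kernels contain every
$K(n)$. Since $N=[T,C]$ and $N^*=[C,T^*]$, the non-zero subspace
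$\bigoplus K(n)$ is invariant under $T$ and $T^*$. Irreducibility gives
$K(n)=H(n)$ for all $n$. Thus $C=\omega$, $N=0$ and, by \eqref{eq:X},
$X^2=\omega$.

Use the unitaries \eqref{eq:unitary} to identify every block with $V=H(0)$.
Then $F:H(n+1)\to H(n)$ becomes the scalar $\rho_n$. As $X$ commutes with $F$,
it acts on every block as one and the same operator $Y$ on $V$. On $H(n+1)$ the
definition of $X$ reads $TF=t_n+X$, that is,
\[
T_n=(t_n+Y)/\rho_n .
\]
If $V_0\subseteq V$ reduces $Y$, then $\ell^2(\mathbb Z,V_0)$ reduces $T$. So
$Y$ is irreducible, and Lemma~\ref{lem:matrix} finishes the proof.
\end{proof}

\section{The raising operator is zero on the central block}\label{sec:zero}

\begin{thm}\label{thm:zero}
Let $T$ be as in Section~\ref{sec:rep}, with $EH(0)=0$. Then $d=1$.
\end{thm}

\begin{proof}
Taking adjoints, $FH(1)=0$. Also $T_0\neq0$, for otherwise
$\bigoplus_{n\leq0}H(n)$ would reduce $T$. Choose a pair of singular vectors of
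$T_0$, that is, unit vectors $x\in H(0)$ and $y\in H(1)$ with $Tx=cy$ and
$T^*y=cx$ for some $c>0$.

From $[E,T]=T^2$ and $Ex=0$ we get $ET^kx=kT^{k+1}x$ for $k\geq0$. Since
$[T^*,E]=I$, it follows that
\[
k\,T^*T^{k+1}x=T^*ET^kx=E\,T^*T^kx+T^kx .
\]
Starting from $T^*Tx=c^2x$, induction now shows that $T^*T^{k+1}x$ is a multiple
of $T^kx$ for every $k\geq0$. In the same way, $[F,T^*]=-T^{*2}$ and $Fy=0$ give
$FT^{*k}y=-k(T^*)^{k+1}y$, and then $[F,T]=I$ gives
\[
-k\,T(T^*)^{k+1}y=F\,TT^{*k}y-T^{*k}y .
\]
So $T(T^*)^{k+1}y$ is a multiple of $T^{*k}y$ for every $k\geq0$.

Hence the closed span of the vectors $T^kx\in H(k)$ and $T^{*k}y\in H(1-k)$,
$k\geq1$, reduces $T$. It is non-zero, so it equals $H$. There is just one of
these vectors in each block, and therefore $d=1$.
\end{proof}

\section{Conclusion}

Proposition~\ref{prop:hom} and Theorems~\ref{thm:ineq}, \ref{thm:class} and
\ref{thm:zero} together give the following.

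\begin{cor}\label{cor:all}
The operators $W(\tau,p,q)$, with parameters as in \eqref{eq:range}, are
irreducible homogeneous bi-lateral $2$-shifts. Every irreducible homogeneous
bi-lateral $d$-shift with $d\geq2$ is unitarily equivalent to exactly one of
them. In particular, none exists for $d\geq3$.
\end{cor}

To obtain the main theorem of \cite{H}, it remains to match the parameters.

\begin{mainT}[Hazra]
The members of $\mathcal C$, $\mathcal P$ and $\mathcal P_0$ are irreducible
homogeneous bi-lateral $2$-shifts, and the following hold.
\begin{enumerate}
\item[(a)] Within each family, different parameters give unitarily inequivalent
operators.
\item[(b)] Operators from different families are unitarily inequivalent.
\item[(c)] Every irreducible homogeneous bi-lateral $2$-shift is unitarily
equivalent to a member of one of the three families.
\end{enumerate}
\end{mainT}

\begin{proof}
For $\mathcal C$ put $\lambda=a+b-1$. In all three families, the $n$th block is
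\[
\varepsilon_n\,\frac{t+Y}{\sqrt{t^2-\sigma^2}},\qquad
t=n+\frac{1+\lambda}2,\qquad
Y=\begin{pmatrix}\sigma&\beta\\0&-\sigma\end{pmatrix},
\]
where $\sigma$, $\beta$ and the unimodular scalars $\varepsilon_n$ are given in
the table below. Let $\tau\in(-\frac12,\frac12]$ be congruent to
$\frac{1+\lambda}2$ modulo $1$. The map $\lambda\mapsto\tau$ is a bijection from
$(-1,1]$ onto $(-\frac12,\frac12]$, and $|\tau|=\frac{1-|\lambda|}2$. The last
column restates the conditions that define each family.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 &\sigma&\beta&\varepsilon_n&\text{range}\\ \hline
\mathcal C&(a-b)/2&2\alpha\sigma&\sgn t&0<\sigma^2<\tau^2\\
\mathcal P&s&2\alpha\sigma&|t-s|/(t-s)&\sigma^2<0\\
\mathcal P_0&0&\alpha/2&\sgn t&0=\sigma^2<\tau^2
\end{array}
\]
Thus $(\tau,\sigma^2,|\beta|)$ runs exactly once through all the real triples
with $-\frac12<\tau\leq\frac12$, $\sigma^2<\tau^2$ and $|\beta|>0$, as the
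parameters run through the three families.

Since $\beta\neq0$, the $2\times2$ matrix $Y$ is not normal, so it is
irreducible. By Lemma~\ref{lem:matrix} it is unitarily equivalent to
$\left(\begin{smallmatrix}0&p\\q&0\end{smallmatrix}\right)$, with $|q|<p$ and
$pq=\sigma^2$. Removing the $\varepsilon_n$ and translating the index, we see
that the operator is unitarily equivalent to $W(\tau,p,q)$. Computing
$\tr Y^*Y$ gives $p^2+q^2=2|\sigma|^2+|\beta|^2$, whence $p-|q|=|\beta|$.
Finally, $(p,q)\mapsto(pq,\,p-|q|)$ is a bijection from $\{|q|<p\}$ onto
$\mathbb R\times(0,\infty)$. So each triple satisfying \eqref{eq:range} comes
from exactly one choice of a family and of parameters in it. All the assertions
now follow from Corollary~\ref{cor:all}.
\end{proof}

\appendix
\section{Computations}

We verify \eqref{eq:N} and \eqref{eq:X}. From $(L-\frac12)T=T(L+\frac12)$ we get
$[T,(L-\frac12)^2]=-2TL$, and \eqref{eq:hom} gives $[T,EF]=-T^2F-E$. Hence
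\[
N=E+T^2F-2TL,\qquad [N,T]=T^2+T^2-2T^2=0 .
\]
Since $F$, $L$ and $E$ commute with $C$,
\[
[F,N]=[I,C]=0,\qquad [L,N]=[T,C]=N,\qquad [E,N]=[T^2,C]=2TN .
\]
This proves \eqref{eq:N}. Next,
\[
[X,F]=[T,F]F-[L,F]=0,\qquad [X,N]=-[L,N]=-N .
\]
Finally, put $M=L-\frac12$, so that $X=TF-M$. The operator $M$ commutes with
$TF$, and we have $(TF)^2=T^2F^2+TF$ and $2TL=(2M-1)T$. Therefore
\begin{align*}
X^2&=T^2F^2+TF-2MTF+M^2,\\
NF&=T^2F^2+TF-2MTF+EF .
\end{align*}
Subtracting gives $X^2-NF=M^2-EF=C$, which completes \eqref{eq:X}.

\begin{thebibliography}{99}

\bibitem{BMsurvey} B. Bagchi and G. Misra, \emph{Homogeneous operators and
projective representations of the M\"obius group: a survey}, Proc. Indian Acad.
Sci. Math. Sci. \textbf{111} (2001), 415--437.

\bibitem{BM} B. Bagchi and G. Misra, \emph{The homogeneous shifts}, J. Funct.
Anal. \textbf{204} (2003), 293--319.

\bibitem{B} V. Bargmann, \emph{On unitary ray representations of continuous
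groups}, Ann. of Math. (2) \textbf{59} (1954), 1--46.

\bibitem{BIN} Y. Billig, C. Ingalls and A. Nasr, \emph{$\mathcal{AV}$ modules of
finite type on affine space}, arXiv:2002.08388.

\bibitem{H} S. Hazra, \emph{Homogeneous $2$-shifts}, arXiv:1711.01805.

\bibitem{K} A. Kor\'anyi, \emph{Homogeneous bilateral block shifts}, Proc.
Indian Acad. Sci. Math. Sci. \textbf{124} (2014), 225--233.

\bibitem{KM} A. Kor\'anyi and G. Misra, \emph{Multiplicity-free homogeneous
operators in the Cowen--Douglas class}, arXiv:0901.0794.

\bibitem{N} E. Nelson, \emph{Analytic vectors}, Ann. of Math. (2) \textbf{70}
(1959), 572--615.

\bibitem{PV} A. Prasad and M. K. Vemuri, \emph{Inductive algebras and
homogeneous shifts}, Complex Anal. Oper. Theory \textbf{4} (2010), 1015--1027.

\bibitem{V} V. S. Varadarajan, \emph{Geometry of Quantum Theory}, second
edition, Springer, New York, 1985.

\end{thebibliography}

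\end{document}
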